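# A short proof of the Hagelstein–Parissis characterization of translation invariant density bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagelstein and Parissis proved that a centered translation invariant differentiation basis is a density basis if and only if, at each level, some truncation of its maximal operator has a finite Tauberian constant. We give a short, direct and self-contained proof. The harder implication needs only a maximal disjoint family of sets and one application of Tonelli's theorem.

## 1. The theorem

All sets are Lebesgue measurable. Let $\mathcal B(0)$ be a collection of bounded open subsets of $\mathbb R^n$ that contain $0$, with members of arbitrarily small diameter. The collections $\mathcal B(x)=\{x+R:R\in\mathcal B(0)\}$ form a *centered translation invariant differentiation basis* $\mathcal B$. It is a *density basis* if, for every $A\subset\mathbb R^n$ and almost every $x$,
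$$
\frac{|A\cap R_j|}{|R_j|}\to\chi_A(x)\qquad\text{whenever } R_j\in\mathcal B(x)\text{ and }\operatorname{diam}R_j\to0 .
$$
For $r>0$ and $0<\alpha<1$, the truncated maximal operator and its *Tauberian constant* are
$$
M_{\mathcal B_r}f(x)=\sup_{\substack{R\in\mathcal B(x)\\ \operatorname{diam}R<r}}\frac1{|R|}\int_R|f|,
\qquad
C_{\mathcal B_r}(\alpha)=\sup_{0<|E|<\infty}\frac{|\{M_{\mathcal B_r}\chi_E>\alpha\}|}{|E|}.
$$

**Theorem** (Hagelstein–Parissis [4, Theorem 2]). *A centered translation invariant differentiation basis $\mathcal B$ is a density basis if and only if, for every $0<\alpha<1$, there is $r=r(\alpha)>0$ such that $C_{\mathcal B_r}(\alpha)<\infty$.*

### Previous work

Busemann and Feller [1] proved the corresponding result, without truncation, for homothecy invariant uncentered bases. The theorem above is from [4]. Oniani [6, Theorem A] quotes and applies it, and notes that the uncentered case had been proved separately. The only proof of the general theorem known to me is the one in [4], which runs as follows.

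* **Necessity** is proved by contraposition, following Stein [7]. One chooses a doubly indexed family of sets that violate the Tauberian bounds and localizes them to cubes by pigeonholing. At each scale one forms a sequence of sets whose measures have a small sum, while the measures of the associated level sets have an infinite sum. One then invokes a translation lemma of Borel–Cantelli type: sets whose measures have an infinite sum can be translated so as to cover almost every point infinitely often. This is a version for $\mathbb R^n$ of Calderón's lemma (see [7] and [8, Chapter XIII]), and it is used without proof.
* **Sufficiency** is deduced from a density criterion of de Guzmán [3, Chapter III, Theorem 1.1]. That criterion is stated for uncentered bases, and is extended to centered ones by inspecting its proof.

### What is new

The contribution is the proof in Section 2, which needs none of these steps. It does not localize or repeat sets, select translates, or use independence. It appeals to no covering lemma, density criterion or maximal principle. Beyond countable additivity, it uses three facts from measure theory: inner regularity, Tonelli's theorem, and (only to check measurability) continuity of translation in $L^1$.

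The devices themselves are classical. The maximal disjoint family comes from the standard proof of Nikishin's theorem [5]. Averaging over translations is the usual way to pass from Nikishin's theorem to Stein's. For both, see [2, Chapter VI]. The sufficiency proof is the familiar approximation argument.

Nikishin's theorem itself does not give the result. It concerns weak type $(p,p)$ estimates with $p<\infty$, and by [4, Theorem 3] a density basis need not satisfy any such estimate, however it is truncated. Our proof rests on two observations instead. First, the maximal family argument works for sets at a single level $\alpha$, using only monotonicity. Second, if both sides of the resulting inequality are measured in one fixed cube, a single integration over $\mathbb R^n$ gives the global bound.

## 2. The proof

### Notation

For a given $\alpha\in(0,1)$ and $k=1,2,\dots$, define the *halo* of a set $E$ by
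$$
H_kE=\{M_{\mathcal B_{1/k}}\chi_E>\alpha\}.
$$
It is open, because each function $x\mapsto|E\cap(x+R)|$ with $R\in\mathcal B(0)$ is continuous. It increases with $E$, decreases with $k$, and is empty when $|E|=0$. Translation invariance gives $H_k(E+t)=H_kE+t$.

Consider the following two statements.

> $(D_\alpha)$ For every $A$, almost every $x\notin A$ lies outside $H_kA$ for some $k$.
>
> $(T_\alpha)$ There are $k$ and $C<\infty$ such that $|H_kE|\le C|E|$ whenever $|E|<\infty$.

Statement $(T_\alpha)$ says that $C_{\mathcal B_r}(\alpha)<\infty$ for some $r>0$.

A density basis satisfies every $(D_\alpha)$ by definition. Conversely, $(D_\alpha)$ for $\alpha=\frac12,\frac13,\dots$ shows that every set $A$ has density $0$ almost everywhere off $A$. Applying this to the complement shows that $A$ has density $1$ almost everywhere on $A$.

It therefore suffices to fix $\alpha$ and prove that $(D_\alpha)$ and $(T_\alpha)$ are equivalent.

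### Necessity: $(D_\alpha)\Rightarrow(T_\alpha)$

Let $Q$ be a cube of measure $1$.

**Step 1.** Fix $k$. Call a set $S\subset Q$ *cheap* if there is a set $E_S\subset\mathbb R^n$ with
$$
S\subset H_kE_S\qquad\text{and}\qquad |S|>3^k|Q\cap E_S|.
$$
By Zorn's lemma there is a maximal family $\mathcal F$, possibly empty, of pairwise disjoint cheap sets. It is countable, since its members have positive measure. Put
$$
A_k=\bigcup_{S\in\mathcal F}E_S,\qquad G_k=Q\setminus H_kA_k .
$$
Then $|Q\cap A_k|\le3^{-k}\sum_{S\in\mathcal F}|S|\le3^{-k}$. Moreover,
$$
|G_k\cap H_kE|\le3^k|Q\cap E|\qquad\text{for every }E\subset\mathbb R^n. \tag{1}
$$
Otherwise $G_k\cap H_kE$ would be cheap, and we could add it to $\mathcal F$, because every member of $\mathcal F$ lies in $H_kA_k$ and so misses $G_k$.

**Step 2.** The set $A=\bigcup_{k\ge1}A_k$ satisfies $|Q\cap A|\le\sum_{k\ge1}3^{-k}=\frac12$. By $(D_\alpha)$, almost every point of $Q\setminus A$ lies outside some $H_kA$, and hence in the corresponding $G_k$. So $|G_k|>0$ for some $k$. Fix this $k$.

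**Step 3.** Apply (1) to $E+t$:
$$
|G_k\cap(H_kE+t)|\le3^k|Q\cap(E+t)|\qquad(t\in\mathbb R^n).
$$
By Tonelli's theorem, $\int_{\mathbb R^n}|X\cap(Y+t)|\,dt=|X||Y|$ for all sets $X$ and $Y$. Integrating in $t$ therefore gives
$$
|G_k|\,|H_kE|\le3^k|E|.
$$
This is $(T_\alpha)$, with $C=3^k/|G_k|$. $\qquad\blacksquare$

### Sufficiency: $(T_\alpha)\Rightarrow(D_\alpha)$

Let $k$ and $C$ be as in $(T_\alpha)$. Given $A$, we must show that $N=\big(\bigcap_jH_jA\big)\setminus A$ is null. Let $\varepsilon>0$, and choose a closed set $F\subset A$ with $|A\setminus F|<\varepsilon$.

If $x\in N$, there are sets $R\in\mathcal B(x)$ of arbitrarily small diameter with $|A\cap R|>\alpha|R|$. Since $x\notin F$ and $F$ is closed, one of them has diameter less than $1/k$ and misses $F$. Hence $x\in H_k(A\setminus F)$. Thus
$$
|N|\le|H_k(A\setminus F)|\le C\varepsilon .
$$
As $\varepsilon$ is arbitrary, $|N|=0$. This completes the proof of the theorem. $\qquad\blacksquare$

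## 3. Complements

Nothing in this section is needed for the theorem.

**Zorn's lemma is only a convenience.** One can instead build $\mathcal F$ greedily. At each stage, among the cheap sets disjoint from those already chosen, take one whose measure is at least half the supremum of their measures. If the process stops, the family is maximal. If it does not, the chosen measures tend to $0$, so again no cheap set is disjoint from all the chosen ones.

**Openness is not used.** The proof applies verbatim when the members of $\mathcal B(0)$ are bounded measurable sets of positive measure containing $0$, as in [6].

**Bases without translation invariance.** Apart from the measurability of halos, translation invariance enters only in Step 3. The theorem is false without it, as examples in [4, Section 2] show. The rest of our argument identifies what remains true.

**Proposition.** *For each $x\in\mathbb R^n$, let $\mathcal B(x)$ be a collection of bounded open sets containing $x$, with members of arbitrarily small diameter. Assume that all halos are measurable. Then $\mathcal B$ is a density basis if and only if, for every $\alpha\in(0,1)$, there are sets $X_1,X_2,\dots$ covering almost all of $\mathbb R^n$, positive integers $k_i$, and constants $C_i<\infty$ such that*
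$$
|X_i\cap H_{k_i}E|\le C_i|E|\qquad\text{for all } i \text{ and all } E \text{ of finite measure}.
$$

*Proof.* Suppose that the condition holds. The sufficiency argument gives $|X_i\cap N|\le C_i\varepsilon$ for every $i$ and every $\varepsilon>0$. Hence $|N|=0$, which is $(D_\alpha)$.

Conversely, assume $(D_\alpha)$ and carry out Step 1 in a unit cube $Q$. Apply $(D_\alpha)$ to $A^{(m)}=\bigcup_{k>m}A_k$. Since halos decrease with $k$, almost every point of $Q\setminus A^{(m)}$ lies outside $H_kA^{(m)}$ for some $k>m$, and hence lies in $G_k$. As $|Q\cap A^{(m)}|\le3^{-m}$ for every $m$, the sets $G_k$ cover almost all of $Q$. By (1), each of them satisfies the required inequality. Finally, cover $\mathbb R^n$ by countably many unit cubes. $\qquad\blacksquare$

## References

1. H. Busemann and W. Feller, *Zur Differentiation der Lebesgueschen Integrale*, Fund. Math. **22** (1934), 226–256.
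2. J. García-Cuerva and J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland Math. Studies 116, North-Holland, 1985.
3. M. de Guzmán, *Differentiation of Integrals in $\mathbb R^n$*, Lecture Notes in Math. 481, Springer, 1975.
4. P. Hagelstein and I. Parissis, *Tauberian constants associated to centered translation invariant density bases*, Fund. Math. **243** (2018), 169–177. Numbering and the description of the proof follow arXiv:1705.10094.
5. E. M. Nikishin, *Resonance theorems and superlinear operators*, Russian Math. Surveys **25** (1970), no. 6, 125–187.
6. G. Oniani, *On the differentiation of integrals with respect to translation invariant convex density bases*, Fund. Math. **246** (2019), 205–216; arXiv:1806.05535.
7. E. M. Stein, *On limits of sequences of operators*, Ann. of Math. (2) **74** (1961), 140–170.
8. A. Zygmund, *Trigonometric Series*, 2nd ed., Vol. II, Cambridge University Press, 1959.
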